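\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newcommand{\U}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\TT}{\mathbb{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
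\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Extensions of quasidiagonal $C^*$-algebras]{A short proof of Moutzouris's theorem on extensions of quasidiagonal $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05}

\begin{document}

\begin{abstract}
Moutzouris verified the Blackadar--Kirchberg conjecture for extensions whose quotient is separable, nuclear, quasidiagonal and satisfies the UCT, and whose ideal is separable and rationally locally approximated by direct sums of ASH algebras and certain crossed products by $\Z$. We give a short proof of this theorem. The analysis of non-commutative cell complexes and the construction of AF embeddings are replaced by a lemma on two projections and an induction on the rank of a subgroup of $K_0$.
\end{abstract}

\maketitle

\section{Introduction}

Quasidiagonality implies stable finiteness \cite[Prop.~7.1.15]{BO}. Blackadar and Kirchberg asked whether the two properties coincide in the nuclear case.

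\begin{conjecture}[Question 7.3.1, \cite{BK}]\label{conj}
Every separable, nuclear, stably finite $C^*$-algebra is quasidiagonal.
\end{conjecture}

This is known for algebras that satisfy the UCT and have a faithful trace \cite{TWW}, and for traceless algebras \cite{Gabe}. The recent survey \cite{Survey} lists it as open even for algebras of type I. Extensions are a natural test case, since an extension of one quasidiagonal algebra by another can be infinite, as the Toeplitz algebra is, and a stably finite one often has no faithful trace.

Building on work of Spielberg \cite{Sp}, Brown and Dadarlat \cite{BD} reduced the problem for extensions with a nuclear, quasidiagonal UCT quotient to a question about the ideal $A$. A subgroup $G\leq K_0(A)$ is called \emph{singular} if $G\cap K_0(A)^+=\{0\}$. The question is whether $A$ has the \emph{$K_0$-embedding property}, which asks that every singular subgroup be killed by an embedding into a quasidiagonal algebra. Moutzouris \cite{M} established this property for a large class of ideals. Write $\mathcal{Y}$ for the class of finite direct sums of algebras of the following two kinds:
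\begin{enumerate}[label=\roman*.]
\item crossed products $D\rtimes_\sigma\Z$ of a separable, unital, nuclear, quasidiagonal UCT algebra $D$ by a minimal action that preserves some tracial state;
\item separable ASH algebras.
\end{enumerate}
The purpose of this paper is to give a simpler proof of his main result.

\begin{theorem}[Thm.~1.3, \cite{M}]\label{main}
Let
\[
0\longrightarrow A\longrightarrow E\longrightarrow B\longrightarrow 0
\]
be exact. Suppose that $A$ is separable, that $A\otimes\U$ is locally approximated by algebras in $\mathcal{Y}$, and that $B$ is separable, nuclear, quasidiagonal and satisfies the UCT. Then $E$ is quasidiagonal if and only if it is stably finite.
\end{theorem}

The proof in \cite{M} is the only one that we know of. For ASH algebras it uses the approximation by non-commutative cell complexes from \cite{ENST}, followed by a case-by-case induction that removes cells. For direct sums it constructs compatible total orders on quotients of the $K_0$-groups and realizes them by AF embeddings. For crossed products it uses determinants and the Pimsner--Voiculescu sequence.

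None of these steps occurs here. We treat a direct sum $C$ of a subhomogeneous algebra and crossed products as a whole, and we induct on the rank of a finitely generated singular subgroup $G\leq K_0(C)$. The main observation (Proposition~\ref{quotient}) is that $G$ survives rationally in some quotient of $C$ on which it is annihilated by a \emph{faithful} trace. The part of $G$ that dies in this quotient has smaller rank, so an embedding into $\U_\omega$ kills it by induction. We move that embedding into a corner of trace zero, and cancel its remaining values on $G$ by adding an embedding of the quotient.

We keep several ideas of \cite{M}: reducing to finitely generated subgroups by local approximation, the class $\mathcal{G}$ of Section~\ref{sec:kill}, and the use of Schafhauser's work \cite{Sch} to prescribe $K_0$-maps on the kernel of a trace. From \cite{Sch} we need only the existence theorem for maps into $\U_\omega$, which is one ingredient of the classification result used in \cite{M}. Both proofs use Kasparov's absorption theorem and Haagerup's theorem on quasitraces. The one additional tool here is the standard strict comparison theorem for UHF-stable algebras.

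Section~\ref{sec:prelim} states the existence and comparison theorems. Section~\ref{sec:local} reduces Theorem~\ref{main} to a property of the approximating subalgebras, Section~\ref{sec:sub} contains the lemma on two projections, and Section~\ref{sec:kill} contains the induction. No result of \cite{M} is assumed.

Throughout, $\U$ is the universal UHF algebra, $\K$ is the algebra of compact operators, $\otimes$ is the minimal tensor product, and an embedding is an injective, possibly non-unital, $*$-homomorphism. We write $\widetilde A$ for $A$ with a new unit adjoined. As usual, $A$ is stably finite if every $M_n(\widetilde A)$ is finite. An algebra is locally approximated by a class if each finite subset lies arbitrarily close to some $C^*$-subalgebra in the class. An action is minimal if there are no non-trivial invariant closed ideals. Traces are positive, $T(A)$ is the set of tracial states, and $\hat\tau:K_0(A)\to\R$ is the map induced by a bounded trace $\tau$.

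\section{Preliminaries}\label{sec:prelim}

Let $\omega$ be a free ultrafilter on $\N$, and let $\U_\omega$ be the norm ultrapower of $\U$, with its limit trace $\tau_\omega$. Projections and unitaries in $M_m(\U_\omega)$ lift to sequences of projections and unitaries in $M_m(\U)$. There, projections are classified by their trace, and unitaries with finite spectrum are dense in the unitary group. Hence $\U_\omega$ has cancellation of projections, $K_1(\U_\omega)=0$, and $K_0(\U_\omega)$ is the group of bounded rational sequences modulo those that vanish on a set in $\omega$. In particular, $\hat\tau_\omega:K_0(\U_\omega)\to\R$ is a surjection of $\Q$-vector spaces. Put
\[
\Lambda=\ker\hat\tau_\omega .
\]
We have $M_2(\U_\omega)\cong\U_\omega$. Moreover, isomorphisms of $\U$ onto corners of trace $1/n$ induce an embedding
\begin{equation}\label{small}
\iota:\U_\omega\to\U_\omega\qquad\text{with}\qquad \iota_*(K_0(\U_\omega))\subset\Lambda .
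\end{equation}

The following existence theorem refines the quasidiagonality theorem of \cite{TWW}.

\begin{theorem}[Prop.~4.2, \cite{Sch}]\label{existence}
Let $C$ be a separable, unital, nuclear $C^*$-algebra satisfying the UCT, and let $\tau\in T(C)$ be faithful. Every group homomorphism $\kappa:K_0(C)\to K_0(\U_\omega)$ with $\kappa([1])=[1]$ and $\hat\tau_\omega\circ\kappa=\hat\tau$ is induced by a unital embedding $C\to\U_\omega$.
\end{theorem}

\begin{corollary}\label{prescribe}
Let $C$ and $\tau$ be as above, and let $H\leq\ker\hat\tau$. For every homomorphism $f:H\to\Lambda$ there is an embedding $\psi:C\to\U_\omega$ with $\psi_*|_H=f$.
\end{corollary}

\begin{proof}
Since $H\cap\Z[1]=\{0\}$ and $\Lambda$ is divisible, $f$ extends to $\bar f:K_0(C)\to\Lambda$ with $\bar f([1])=0$. Choose a $\Q$-linear right inverse $s$ of $\hat\tau_\omega$ with $s(1)=[1]$, and take $\kappa=s\circ\hat\tau+\bar f$.
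\end{proof}

For positive matrices over a $C^*$-algebra, $\precsim$ and $\sim$ denote Cuntz subequivalence and equivalence, and $d_\tau(a)=\lim_n\tau(a^{1/n})$.

\begin{theorem}[Strict comparison]\label{comparison}
Let $a,b$ be positive matrices over an exact $C^*$-algebra $C$, and let $0<\gamma<1$. If $d_\tau(b)\leq\gamma\, d_\tau(a)$ for every lower semicontinuous trace $\tau:C_+\to[0,\infty]$, then $b\otimes1\precsim a\otimes1$ over $C\otimes\U$.
\end{theorem}

Indeed, the Cuntz semigroup of $C\otimes\U$ is almost unperforated \cite[Thm.~4.5]{R}. This gives the statement for lower semicontinuous $2$-quasitraces (\cite[Prop.~6.2]{ERS}; see also \cite[Sec.~3]{NR}), and these are traces by exactness (\cite{H}, \cite[Rem.~2.29(i)]{BlK}).

For projections, a subequivalence $q\otimes1\precsim p\otimes1$ over $C\otimes\U$ already holds over some $C\otimes M_n$, and then $n([p]-[q])\in K_0(C)^+$. This yields a well-known consequence.

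\begin{corollary}\label{positive}
Let $C$ be unital and exact with $T(C)\neq\emptyset$. If $x\in K_0(C)$ and $\hat\tau(x)>0$ for all $\tau\in T(C)$, then a positive multiple of $x$ lies in $K_0(C)^+$.
\end{corollary}

\begin{proof}
Write $x=[p]-[q]$, where $p$ has $1_C$ as a direct summand. A trace with $d_\tau(p)<\infty$ is then a multiple of a tracial state. By compactness of $T(C)$, Theorem~\ref{comparison} applies to $a=p$ and $b=q$.
\end{proof}

\section{The extension problem is a local problem}\label{sec:local}

In this section we fix an exact sequence
\[
0\longrightarrow A\longrightarrow E\overset{\pi}{\longrightarrow}B\longrightarrow0
\]
of separable nuclear $C^*$-algebras, where $B$ is quasidiagonal and satisfies the UCT. Both boundary maps are denoted by $\partial$. The first proposition is the argument of \cite{Sp} and \cite[Prop.~2.5, Thm.~3.4]{BD} with an ultrapower as target; compare \cite[Sec.~3]{M}.

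\begin{proposition}\label{extension}
If, for some free ultrafilter $\omega$, there is an embedding $\rho:A\to\U_\omega$ with $\rho_*(\partial K_1(B))=0$, then $E$ is quasidiagonal.
\end{proposition}

\begin{proof}
As $K_1(\U_\omega)=0$, we have $\rho_*\circ\partial=0$ in both degrees. Since $K_*(B)$ is countable, this remains true when $\U_\omega$ is replaced by a suitable separable unital subalgebra $D_0\supset\rho(A)$. Regard $A$ as a subalgebra of $D=D_0\otimes\U$.

The formula $e\cdot(ad)=(ea)d$ defines an action of $E$ on the Hilbert $D$-module $\overline{AD}\cong A\otimes_AD$, in which $A$ acts faithfully by compact operators. Extend this action by zero to $\overline{AD}\oplus\ell^2(D)$, which is isomorphic to $\ell^2(D)$ by Kasparov's stabilization theorem. We obtain a $*$-homomorphism $\theta:E\to\mathcal{M}(\K\otimes D)$ that embeds $A$ into $\K\otimes D$. The map $\theta|_A$ and the inclusion $A\subset D$ have the same essential submodule $\overline{AD}$, so they have the same $KK$-class. By naturality, the Busby invariant
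\[
\eta:B\to\mathcal{M}(\K\otimes D)/(\K\otimes D)
\]
induced by $\theta$ has zero boundary maps. Since $K_*(D)$ is divisible, the UCT gives $[\eta]=0$ in $\Ext(B,\K\otimes D)$.

Let $\lambda$ be a faithful representation of $B$ on $\ell^2$ that has infinite-dimensional null space and satisfies $\lambda(B)\cap\K=\{0\}$. As $B$ is nuclear, Kasparov's absorption theorem \cite[Thm.~2.3]{BD} says that the trivial extension given by $\lambda\otimes1$ is absorbing. Since $[\eta]=0$, there is therefore a unitary $u:\ell^2(D)\oplus\ell^2(D)\to\ell^2(D)$ with
\[
u\big(\theta(e)\oplus(\lambda(\pi(e))\otimes1)\big)u^*\in\lambda(\pi(e))\otimes1+\K\otimes D\qquad(e\in E).
\]
The left side defines an embedding of $E$ into $(\lambda(B)+\K)\otimes D\subset L\otimes\U_\omega$, where $L=(\lambda(B)+\K)\otimes\U$. The algebra $L$ is nuclear, and it is quasidiagonal by \cite[Thm.~7.2.5]{BO}.

Because $L$ is nuclear, there is a natural $*$-homomorphism $L\otimes\U_\omega\to(L\otimes\U)_\omega$. It is injective, since a non-zero ideal of a minimal tensor product contains a non-zero elementary tensor. So $E$ embeds into $(L\otimes\U)_\omega$. By the Choi--Effros theorem \cite{CE}, this embedding lifts to completely positive contractions $E\to L\otimes\U$, which are asymptotically multiplicative and isometric along $\omega$. Since $L\otimes\U$ is quasidiagonal, so is $E$.
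\end{proof}

\begin{definition}
A unital $C^*$-algebra $C$ has \textbf{property (K)} if for every finitely generated singular subgroup $G\leq K_0(C)$ there is an embedding $\phi:C\to\U_\omega$ with $\phi_*(G)=0$.
\end{definition}

\begin{proposition}\label{local}
If $E$ is stably finite and $\widetilde A$ is locally approximated by algebras with property \textup{(K)}, then $E$ is quasidiagonal.
\end{proposition}

\begin{proof}
List the elements of $\partial K_1(B)$ as $[p_j]-[q_j]$, $j\geq1$, with projections $p_j,q_j\in M_{m_j}(\widetilde A)$. Choose subalgebras $C_n\subset\widetilde A$ with property (K) such that $\dist(a,C_n)\to0$ for all $a\in\widetilde A$, and such that for $j\leq n$ there are projections $p_{jn},q_{jn}\in M_{m_j}(C_n)$ with
\[
\|p_{jn}-p_j\|<1/n,\qquad\|q_{jn}-q_j\|<1/n .
\]
Let $G_n\leq K_0(C_n)$ be generated by the classes $[p_{jn}]-[q_{jn}]$, $j\leq n$. This group maps to zero in $K_0(\widetilde E)$. By stable finiteness no non-zero projection has zero class there, so $G_n$ is singular. Let $\phi_n:C_n\to\U_\omega$ be an embedding that kills $G_n$.

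For $a\in\widetilde A$ choose $a_n\in C_n$ with $a_n\to a$, and let $\rho(a)\in(\U_\omega)_\omega$ be the class of $(\phi_n(a_n))_n$. The $\phi_n$ are isometric, so $\rho$ is a well-defined embedding. By cancellation, $\phi_n(p_{jn})$ and $\phi_n(q_{jn})$ are Murray--von Neumann equivalent in $M_{m_j}(\U_\omega)$ for all $n\geq j$. Hence $\rho(p_j)$ and $\rho(q_j)$ are equivalent. Finally, $(\U_\omega)_\omega$ is the ultrapower of $\U$ along the product ultrafilter on the countable set $\N\times\N$, so Proposition~\ref{extension} applies to $\rho|_A$.
\end{proof}

\section{Subhomogeneous algebras}\label{sec:sub}

A $C^*$-algebra is \emph{subhomogeneous} if its irreducible representations have bounded finite dimension, and \emph{ASH} if it is an inductive limit of such algebras. We need a version of Corollary~\ref{positive} that allows $x$ to vanish on a quotient. It takes over the role of the cell-by-cell argument in \cite[Sec.~6]{M}. The identities for $(p-q)^2$ at the start of the proof are classical; see for instance \cite{ASS}.

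\begin{lemma}\label{two}
Let $p,q$ be projections in a separable, unital, subhomogeneous $C^*$-algebra $C$. Suppose that every irreducible representation $\lambda$ of $C$ satisfies
\[
\lambda(p)=\lambda(q)\qquad\text{or}\qquad\rank\lambda(p)>\rank\lambda(q).
\]
Then a positive multiple of $[p]-[q]$ lies in $K_0(C)^+$.
\end{lemma}

\begin{proof}
The positive contraction $h=(p-q)^2$ commutes with $p$ and $q$, and $pqp=p(1-h)$, $qpq=q(1-h)$. For $0<t\leq1$, the element $z=qp(t-h)_+^{1/2}$ satisfies $z^*z=p(1-h)(t-h)_+$ and $zz^*=q(1-h)(t-h)_+$. The functions $(1-s)(t-s)_+$ and $(t-s)_+$ have the same zeros in $[0,1]$, so
\begin{equation}\label{low}
p(t-h)_+\sim q(t-h)_+\qquad(0<t\leq1).
\end{equation}
Let $\lambda$ be irreducible and $0\leq t<1$. Applying \eqref{low} at a number slightly larger than $t$ shows that $\lambda(p)$ and $\lambda(q)$ have the same rank on the spectral subspace of $\lambda(h)$ for $[0,t]$. Therefore
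\begin{equation}\label{high}
\rank\lambda\big(p(h-t)_+\big)-\rank\lambda\big(q(h-t)_+\big)=\rank\lambda(p)-\rank\lambda(q).
\end{equation}

Let $d\geq1$ bound the dimensions of the irreducible representations, let $N=d+1$, and put
\[
a=\bigoplus_{k=1}^{N}p\big(h-\tfrac kN\big)_+,\qquad
b=\bigoplus_{k=1}^{N}q\big(h-\tfrac{k-1}N\big)_+,\qquad
c=\bigoplus_{k=1}^{N}p\big(\tfrac kN-h\big)_+ .
\]
The element $(h-\frac{k-1}N)_++(\frac kN-h)_+$ is invertible, while $(h-\frac kN)_+$ and $(\frac kN-h)_+$ are orthogonal. Together with \eqref{low}, this gives
\[
q^{\oplus N}\precsim b\oplus c\qquad\text{and}\qquad a\oplus c\precsim p^{\oplus N}.
\]
By the remark before Corollary~\ref{positive}, it now suffices to show that $b\otimes1\precsim a\otimes1$ over $C\otimes\U$.

If $\lambda(p)=\lambda(q)$, then $\lambda(a)=\lambda(b)=0$. Otherwise, by \eqref{high}, each of the $d$ levels $t=\frac1N,\dots,\frac dN$ contributes at least $1$ to $\rank\lambda(a)-\rank\lambda(b)$. The remaining summand $qh$ of $b$ has rank at most $\rank\lambda(q)\leq d-1$. So $\rank\lambda(b)<\rank\lambda(a)\leq Nd$. In both cases
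\begin{equation}\label{gap}
\rank\lambda(b)\leq\gamma\rank\lambda(a),\qquad\text{where }\gamma=1-\tfrac1{Nd}.
\end{equation}

It remains to pass from ranks to a lower semicontinuous trace $\tau$ with $d_\tau(a)<\infty$. By \eqref{gap}, $b$ lies in the closed ideal of $M_N(C)$ generated by $a$. So for $\varepsilon>0$ the element $b'=(b-\varepsilon)_+$ satisfies $b'\precsim a^{\oplus m}$ for some $m$, and $\tau$ is bounded on the hereditary subalgebra $H$ generated by $a+b'$. The extreme tracial states of $H$ are the normalized traces of its irreducible representations, and these representations are obtained by restricting those of $M_N(C)$. Choquet's theorem and \eqref{gap} therefore give $d_\tau(b')\leq\gamma\,d_\tau(a)$. Letting $\varepsilon\to0$ we get $d_\tau(b)\leq\gamma\,d_\tau(a)$, and Theorem~\ref{comparison} applies.
\end{proof}

\section{Embeddings that kill singular subgroups}\label{sec:kill}

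The first class below is a reformulation of the one in \cite[Sec.~5]{M}.

\begin{definition}
Let $\mathcal{G}$ consist of the separable, unital, nuclear UCT algebras $C$ such that $T(C)\neq\emptyset$ and for each $\tau\in T(C)$ there is a faithful $\tau'\in T(C)$ with $\hat\tau'=\hat\tau$. A \textbf{block} is a direct sum
\[
C=C_0\oplus C_1\oplus\dots\oplus C_r\qquad(r\geq0),
\]
where $C_0$ is separable, unital and subhomogeneous (possibly zero), and $C_1,\dots,C_r\in\mathcal{G}$.
\end{definition}

Blocks are nuclear and satisfy the UCT \cite[22.3.5]{Bl}. A non-zero block has a faithful tracial state, since $C_0$ has a separating sequence of finite-dimensional representations.

The next lemma is \cite[Prop.~5.4]{M}. We prove it by the familiar averaging over the dual action.

\begin{lemma}\label{crossed}
The crossed products $C=D\rtimes_\sigma\Z$ in the definition of $\mathcal{Y}$ belong to $\mathcal{G}$.
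\end{lemma}

\begin{proof}
The algebra $C$ is separable, unital, nuclear and satisfies the UCT \cite[22.3.5]{Bl}. Let $\hat\sigma$ be the dual action of $\TT$, and let $P=\int_\TT\hat\sigma_z\,dz$ be the faithful conditional expectation onto $D$. Composing an invariant tracial state of $D$ with $P$ shows that $T(C)\neq\emptyset$.

Let $\tau\in T(C)$. The proper ideal $\{d\in D:\tau(d^*d)=0\}$ is invariant, hence zero. So the tracial state $\tau'=\tau\circ P=\int_\TT\tau\circ\hat\sigma_z\,dz$ is faithful. Every $\hat\sigma_z$ is homotopic to the identity, so $\hat\tau'=\hat\tau$.
\end{proof}

We come to the main step.

\begin{proposition}\label{quotient}
Let $C$ be a block and let $G\leq K_0(C)$ be a finitely generated singular subgroup of positive rank. There is a quotient map $\pi:C\to C/I$ onto a block such that $\pi_*(G)$ has positive rank and is annihilated by a faithful tracial state of $C/I$.
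\end{proposition}

\begin{proof}
Consider the traces on $C$ of norm at most one that annihilate $G$; the zero trace is one of them. Choose a weak$^*$ dense sequence $(\tau_n)$ in this set, and put
\[
\tau=\sum_{n\geq1}2^{-n}\tau_n,\qquad I=\{c\in C:\tau(c^*c)=0\}=I_0\oplus\dots\oplus I_r .
\]
Then $\hat\tau(G)=0$, and by density
\begin{equation}\label{maximal}
\text{every bounded trace on $C$ that annihilates $G$ vanishes on $I$.}
\end{equation}
If $i\geq1$ and $\tau|_{C_i}\neq0$, we can replace $\tau|_{C_i}$ by a faithful trace without changing $\hat\tau$, so $I_i=0$ by \eqref{maximal}. Thus $I_i$ is $0$ or $C_i$ for each $i\geq1$, and $C/I$ is a block. It suffices to find $x\in G$ such that $\pi_*(x)$ has infinite order. For then $I\neq C$, and a multiple of $\tau$ induces the required tracial state.

Let $S$ consist of the following traces, regarded as traces on $C$:
\begin{enumerate}[label=\roman*.]
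\item $\Tr\circ\lambda$, where $\lambda$ is an irreducible representation of $C_0$ with $\lambda(I_0)\neq0$;
\item the tracial states of those $C_i$, $i\geq1$, for which $I_i=C_i$.
\end{enumerate}
On each generator of $G$, the traces of the first kind take values in a bounded set of integers. So they give only finitely many points of the finite-dimensional space $\Hom(G,\R)$. The traces of the second kind form a compact set. Hence the image of $S$ in $\Hom(G,\R)$ is compact, and so is its convex hull. No convex combination of members of $S$ vanishes on $I$, so by \eqref{maximal} this convex hull does not contain $0$. By the separation theorem, the vectors of $G\otimes\R$ on which all members of $S$ are strictly positive form a non-empty open cone (the whole space, if $S=\emptyset$). This cone contains a non-zero rational vector. Thus there is $x\in G$ of infinite order with
\[
\hat\nu(x)>0\qquad\text{for all }\nu\in S .
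\]

Suppose that $\pi_*(x)$ has finite order. Passing to a positive multiple, we may assume that $\pi_*(x)=0$. Write $x=(x_0,\dots,x_r)$. For $i\geq1$, either $I_i=0$ and then $x_i=0$, or $I_i=C_i$ and then Corollary~\ref{positive} applies to $x_i$. The class $x_0$ comes from $K_0(I_0)$, so $x_0=[p]-[q]$ for projections $p,q\in M_m(C_0)$ with $p-q\in M_m(I_0)$. An irreducible representation $\lambda$ of $C_0$ then satisfies $\lambda(p)=\lambda(q)$ if $\lambda(I_0)=0$, and $\rank\lambda(p)>\rank\lambda(q)$ otherwise. So Lemma~\ref{two} applies in $M_m(C_0)$. Consequently a positive multiple of $x$ lies in $K_0(C)^+$. This multiple is non-zero, which contradicts the singularity of $G$.
\end{proof}

\begin{proposition}\label{blocks}
Every block has property \textup{(K)}.
\end{proposition}

\begin{proof}
Let $C$ be a non-zero block and let $G\leq K_0(C)$ be finitely generated and singular. We induct on the rank of $G$. Corollary~\ref{prescribe}, with $H=0$, gives an embedding $C\to\U_\omega$. If $G$ has rank zero, this embedding kills $G$, because $K_0(\U_\omega)$ is torsion free.

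If $G$ has positive rank, take $\pi:C\to C/I$ from Proposition~\ref{quotient}. The singular group $G\cap\ker\pi_*$ has smaller rank, so some embedding $\phi:C\to\U_\omega$ kills it. After composing with the map \eqref{small}, we may assume that $\phi_*$ takes values in $\Lambda$. Then
\[
f:\pi_*(G)\to\Lambda,\qquad f(\pi_*(x))=-\phi_*(x)\quad(x\in G),
\]
is a well-defined homomorphism. By Corollary~\ref{prescribe} there is an embedding $\psi:C/I\to\U_\omega$ such that $\psi_*$ extends $f$. The embedding
\[
\phi\oplus(\psi\circ\pi):C\to M_2(\U_\omega)\cong\U_\omega
\]
kills $G$.
\end{proof}

\begin{example}
Let $C=C(S^2)\oplus\C$ and $x=(\beta,-1)$, where $\beta$ is the Bott element. As observed in \cite[Ex.~4.6]{M}, the group $\Z x$ is singular, but no faithful trace annihilates it. Here the quotient in Proposition~\ref{quotient} is $C(S^2)$. The proof above takes any embedding $\phi$ of $C$ into a corner of trace zero, and adds an embedding of $C(S^2)$ that sends $\beta$ to $-\phi_*(x)$.
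\end{example}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Quasidiagonal algebras are stably finite, so assume that $E$ is stably finite. Then so is the inductive limit $\widetilde E\otimes\U$, and hence so is $E\otimes\U$. The hypotheses on $B$ pass to $B\otimes\U$, and quasidiagonality passes from $E\otimes\U$ to $E$. After tensoring the extension with $\U$, we may therefore assume that $A$ itself is locally approximated by algebras in $\mathcal{Y}$. Nuclearity is a local property \cite[Ex.~2.3.7]{BO}, so $A$ and $E$ are separable and nuclear.

Quotients and finite direct sums of subhomogeneous algebras are subhomogeneous. By Lemma~\ref{crossed}, every algebra in $\mathcal{Y}$, and hence also $A$, is therefore locally approximated by algebras $C_0\oplus C_1\oplus\dots\oplus C_r$ with $C_0$ separable and subhomogeneous and $C_1,\dots,C_r\in\mathcal{G}$. Adjoining the unit of $\widetilde A$ to such a subalgebra gives a copy of the block $\widetilde{C_0}\oplus C_1\oplus\dots\oplus C_r$. So $\widetilde A$ is locally approximated by blocks, and $E$ is quasidiagonal by Propositions~\ref{blocks} and~\ref{local}.
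\end{proof}

\begin{remark}
Since $\mathcal{Y}$ is closed under taking matrix algebras, Theorem~\ref{main} also applies with $A\otimes\K$ in place of $A$. By \cite[Prop.~4.6]{BD}, this recovers the $K_0$-embedding property for every $A$ as in the theorem.
\end{remark}

\end{document}
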